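\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ul}{\underline}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\head}[1]{\vspace*{3ex}\noindent{\bf #1}\par\vspace*{1ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Explicit bounds for extremal self-dual codes and lattices}
\vspace*{3ex}

\head{Introduction.}

We show that there is no extremal binary self-dual code of length
$8400$ or more, and no extremal unimodular lattice of dimension
$340000$ or more. This settles the problem of bounding explicitly
the length of an extremal singly-even code and the dimension of an
extremal odd lattice. Both assertions come from inequalities that
hold for every~$n$. The minimal distance $d$ of a self-dual code of
length~$n$, and the minimal norm $\mu$ of a unimodular integral
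lattice in ${\bf R}^n$, satisfy
\be
d\leq 4\fl{\frac n{24}+\frac32}-4\fl{\frac n{4200}},
\qquad
\mu\leq 2\fl{\frac n{24}+\frac32}-2\fl{\frac n{170000}}.
\label{main}
\ee

Rains~\cite{R1} proved that $d\leq4\fl{n/24}+4$, except that the
bound is larger by~$2$ when $n\equiv22\bmod24$. Rains and
Sloane~\cite{RS} proved that $\mu\leq2\fl{n/24}+2$ for $n\neq23$.
A code or lattice attaining its bound is called \ul{extremal}.
For doubly-even codes and even lattices, extremality determines the
weight enumerator or theta series, and Mallows, Odlyzko and
Sloane~\cite{MOS} found that it eventually has a negative coefficient.
The resulting limits are $n\leq3928$, due to Zhang~\cite{Z}, and
$n\leq163264$, due to Jenkins and Rouse~\cite{JR}.
For singly-even codes and odd lattices about $n/24$ parameters remain
free, so there is no single series to inspect. Rains~\cite{R2}
showed by an asymptotic argument that $n$ is bounded here too,
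extending a result of Krasikov and Litsyn~\cite{KL}. Bouyuklieva and
Willems~\cite{BW} gave explicit limits for codes with minimal shadow.
I know of no earlier explicit limit without a hypothesis on the shadow.

Like~\cite{R2}, we use a linear combination of consecutive Gleason
coefficients, computed once from the code or lattice and once from its
shadow. The new step is to replace the saddle-point asymptotics by
coefficientwise inequalities between power series, valid at each~$n$.
Three coefficients suffice, codes and lattices can be treated together,
and all the numerical work can be checked by hand.

\head{Enumerators and their shadows.}

For a binary self-dual code $C$ of length~$n$ put
$f(t)=\sum_{c\in C}t^{{\rm wt}(c)/2}$. For a unimodular integral lattice
$L\subset{\bf R}^n$ put $f(t)=\sum_{v\in L}t^{|v|^2}$.
Let $\nu$ be the least positive exponent occurring in~$f$, so that
$\nu=d/2$ or $\nu=\mu$.

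The \ul{shadow} of $C$ consists of the binary words $w$ with
$(w,c)\equiv{\rm wt}(c)/2\bmod2$ for all $c\in C$. The shadow of~$L$
consists of the vectors $w$ with $2(w,v)\equiv|v|^2\bmod2$ for all
$v\in L$. Let $S(Q)$ be the sum over the shadow of
$Q^{{\rm wt}(w)/4}$ or $Q^{|w|^2/2}$ respectively.

We shall need the following series, in which
$\theta=\sum_{k\in{\bf Z}}t^{k^2}$ and
$\chi=\prod(1+Q^k)=\prod(1-Q^{2k-1})^{-1}$. All products are over
$k\geq1$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & \mbox{codes} & \mbox{lattices}\\ \hline
\psi(t) & 1+t & \prod(1+t^{2k-1})\\
f_0(t) & (1+t)^{n/2} & \theta^n=\psi^{2n}\prod(1-t^{2k})^n\\
\varphi(t) & (1+t)^4/(1-t)^2 & \psi^{24}\\
S_0(Q) & 2^{n/2}Q^{n/8} & 2^nQ^{n/8}\chi^{2n}\prod(1-Q^k)^n\\
z(Q) & 64Q/(1-Q)^2 & 4096\,Q\chi^{24}
\end{array}
$$
Set $x=t/\varphi(t)$. Then there are numbers $a_i$, vanishing for
$i>n/8$, such that
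\be
\frac f{f_0}=\sum_{i\geq0}a_ix^i,
\qquad
\frac S{S_0}=\sum_{i\geq0}(-1)^ia_iz^{-i}.
\label{gleason}
\ee
The first identity is the theorem of Gleason for codes and of Hecke for
lattices \cite[Ch.~7]{SPLAG}. The second is the shadow formula of Conway
and Sloane~\cite{CS1,CS2}. For lattices we have rewritten both using
Jacobi's product formulas; the quotient $f/\theta^n$ and its relation to
the shadow are also treated by Elkies~\cite{E}. We use nothing about
$f$ and~$S$ except (\ref{gleason}), the equation $f(0)=1$, and the
nonnegativity of their coefficients.

Call a power series \ul{positive} if none of its coefficients is negative.
Write $D$ for $t\,d/dt$ or $Q\,d/dQ$, and $[t^i]F$ for the coefficient
of $t^i$ in~$F$. The series $\psi$, $\varphi$, $\chi$, $z$ and $Dz/z$ are
positive. Any power series $F(t)$ can be expanded in powers of~$x$, and
for $i\geq1$ Lagrange's formula gives
\be
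[x^i]F=[t^i]\,F\varphi^i\Bigl(1-\frac{D\varphi}\varphi\Bigr)
=\frac1i\,[t^i]\,\varphi^i\,DF.
\label{lagrange}
\ee

Fix
$$
M=\fl{\frac n{24}+\frac32},\qquad j=2M,
$$
so that $13\leq24M-n\leq36$. Then
\be
\varphi^j/f_0=\psi^e\,G(t^2),
\label{factor}
\ee
where the integer $e$ and the positive series $G(Q)=\sum g_lQ^l$ are
given by
$$
\begin{array}{lll}
e=12M-n/2\in[7,18], & G=(1-Q)^{-4M} & \mbox{for codes},\\[.5ex]
e=48M-2n\in[26,72], & G=\prod(1-Q^k)^{-n} & \mbox{for lattices}.
\end{array}
$$

The same series $G$ governs the shadow. Put $b_i=(-1)^ia_i$.
The constant term of $z^k\,Dz/z$ is $1$ for $k=0$ and vanishes for all
other integers~$k$. So $b_i$ is the constant term of $(S/S_0)z^i\,Dz/z$.
Now $z^j/S_0$ is a positive constant times $Q^{j-n/8}G$ for codes, or
times $Q^{j-n/8}\chi^eG$ for lattices. By (\ref{gleason}) the series
$Q^{-n/8}S$ has integral exponents, and these are at least $-\fl{n/8}$.
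Hence
\be
b_{j+k}=[Q^I]\,Bz^k\quad(k\geq0),\qquad I=\fl{n/8}-j<M,
\label{shadow}
\ee
where $B$ is the product of $G$ and a positive series.

Finally we expand $1/f_0$ in powers of~$x$. By (\ref{lagrange}) and
(\ref{factor}),
\be
[x^{j+k}]\frac1{f_0}=-\frac{P_k}{j+k},\qquad
P_k=[t^{j+k}]\,V\varphi^k,\qquad V=U(t)\,G(t^2),
\label{vacuum}
\ee
where $U=\psi^e\,Df_0/f_0$. Explicitly,
\be
U=\frac n2\,t(1+t)^{e-1}
\qquad\mbox{or}\qquad
U=n\,D\theta\cdot\psi^{e-2}\prod(1-t^{2k})^{-1}.
\label{U}
\ee
Thus $U=\sum U_it^i$ and $V=\sum V_it^i$ are positive, $U_0=0$, and
$P_0=V_j\geq U_2\,g_{M-1}>0$.

\head{Ratios of consecutive coefficients.}

We choose constants as follows. Note that $\kappa$ is the coefficient
of $t$ in~$\varphi$.
$$
\begin{array}{c|cccccc}
 & N & \kappa & \lambda & h & u & s\\ \hline
\mbox{codes} & 4200 & 6 & 715 & 6 & .4475 & .451\\
\mbox{lattices} & 170000 & 24 & 165000 & 24 & .19314 & .1932
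\end{array}
$$
Direct evaluation gives
\be
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & \bigl(\frac{1-u}{1+u}\bigr)^h & \frac{s-u}{s+u}
 & z(u^2) & \varphi(s) & \bigl(\frac{\varphi(s)}s-\kappa\bigr)^2\\ \hline
\mbox{codes} & <.0031 & >.0038 & <20.1 & <14.71 & <709\\
\mbox{lattices} & <.0001 & >.00015 & <382 & <83 & <164600
\end{array}
\label{numbers}
\ee
Throughout this section we assume $n\geq N$. Coefficients with negative
index are taken to be zero.

Put $r_l=g_{l-1}/g_l$. Our first claim is that
\be
r_l\leq u^2\qquad(1\leq l\leq M).
\label{ratio}
\ee
For codes we have $r_l=l/(4M+l-1)$ and $M\geq176$, so
$r_l\leq176/879<u^2$.

For lattices let $E(Q)=\sum_{k\geq1}\sigma(k)Q^k$, where $\sigma$ is the
sum of divisors, and define $\rho_l\in(0,1)$ by $E(\rho_l)=l/n$.
The first four terms of $E$ show that $E(.0373)>.04169>(M+1)/n$.
Hence $\rho_{M+1}<.0373<u^2$, and (\ref{ratio}) will follow from
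\be
\rho_l\leq r_l\leq\rho_{l+1}\qquad(1\leq l\leq M).
\label{interlace}
\ee
We prove this by induction on~$l$. The identity $DG=nEG$ says that
\be
\frac ln=r_l\sum_{k=1}^l\sigma(k)\,r_{l-1}r_{l-2}\cdots r_{l-k+1},
\label{recur}
\ee
the product being empty for $k=1$. Each earlier ratio is at most $\rho_l$,
so the sum is at most $E(\rho_l)/\rho_l$. This gives $r_l\geq\rho_l$.

For the upper bound write $\rho=\rho_{l+1}$. Since $E$ is convex and
$E(0)=0$, we have
$$
r_{l-i}\geq\rho_{l-i}\geq\rho\Bigl(1-\frac{i+1}{l+1}\Bigr)
\qquad(1\leq i<l).
$$
Thus the $k$th product in (\ref{recur}) is at least
$\rho^{k-1}(1-c_k/(l+1))$, where $c_k=k(k+1)/2-1$.
This expression is $\leq0$ for $k>l$, so we may sum over all~$k$.
Moreover
$$
\sum_k\sigma(k)c_k\rho^{k-1}\leq\sum_{k\geq2}k^4(.0373)^{k-1}
<1\leq\frac{E(\rho)}\rho.
$$
The sum in (\ref{recur}) is therefore at least
$\frac l{l+1}E(\rho)/\rho=l/(n\rho)$, whence $r_l\leq\rho$.
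This proves (\ref{interlace}) and (\ref{ratio}).
We also note from (\ref{recur}) that $r_l\leq l/n$.

Inequality (\ref{ratio}) says that $(u^2-Q)G$ has no negative coefficient
through degree~$M$. This property survives multiplication by a positive
series, so it holds for $(u^2-Q)B$. Since $z$ is positive,
(\ref{shadow}) yields
\be
0\leq b_{j+k}\leq z(u^2)^k\,b_j\qquad(k\geq0).
\label{bgrowth}
\ee

We next show that
\be
V_{i-1}\leq sV_i\qquad(i\leq j).
\label{Vdown}
\ee
By (\ref{U}), $V$ is $(1+t)^hG(t^2)$ times a positive series. So it is
enough to show that $(s-t)(1+t)^hG(t^2)$ has no negative coefficient
through degree~$j$. Write $(s-t)(1+t)^h=\sum\delta_at^a$. The numbers
$\delta_a=s\binom ha-\binom h{a-1}$ change sign just once, from plus to
minus. The coefficient of $t^i$ in question is
$$
\sum_{a\equiv i\bmod2}\delta_au^a\,\omega_a,
\qquad \omega_a=u^{-a}g_{(i-a)/2}.
$$
By (\ref{ratio}) the $\omega_a$ are nonnegative and nonincreasing in~$a$.
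Hence there is an $\omega\geq0$ with $\delta_a(\omega_a-\omega)\geq0$ for
each $a$ in the sum. The sum is then at least
$$
\omega\sum_{a\equiv i\bmod2}\delta_au^a
=\frac\omega2\Bigl((s-u)(1+u)^h+(-1)^i(s+u)(1-u)^h\Bigr),
$$
which is nonnegative by (\ref{numbers}). This proves (\ref{Vdown}).

In the opposite direction a rough estimate will do:
\be
V_{j+2}\leq6V_j\ \mbox{ for codes},\qquad
V_{j+2}\leq105V_j\ \mbox{ for lattices}.
\label{Vup}
\ee
To see this, compare
$$
V_{j+2}=\sum_{l=0}^Mg_l\,U_{j+2-2l}
\qquad\mbox{with}\qquad
V_j=\sum_{l=0}^Mg_{l-1}\,U_{j+2-2l}.
$$
For codes, $U$ has degree at most~$18$. So only terms with $l\geq M-8$
occur, and for these $1/r_l\leq1+(4M-1)/(M-8)\leq6$.

For lattices we have $E(1/104)<1/100$. By (\ref{interlace}), the terms
with $l>n/100$ therefore contribute at most $104V_j$. For the other terms
we use
$$
\sum_{l\leq n/100}g_l\leq100^{n/100}\,G(1/100)<\exp(.0563\,n)<4^M.
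$$
At $t=1/2$ each of $D\theta$, $\psi$ and $\prod(1-t^{2k})^{-1}$ is less
than~$2$, so $U_a\leq2^aU(1/2)<2^{a+72}n$. These terms thus contribute
at most $2^{74}16^Mn$. On the other hand
$V_j\geq U_2\,g_{M-1}\geq26^{M-1}n$ by (\ref{ratio}), and this is larger
because $M>7000$. This proves (\ref{Vup}).

\head{The minimal distance and the minimal norm.}

With these estimates in hand we can establish (\ref{main}).

\vspace*{1ex}

{\bf Theorem.} {\sl Every binary self-dual code of length $n$ has minimal
distance at most $4\fl{n/24+3/2}-4\fl{n/4200}$. Every unimodular integral
lattice in ${\bf R}^n$ has minimal norm at most
$2\fl{n/24+3/2}-2\fl{n/170000}$.}

\vspace*{1ex}

{\sl Proof}\/: Put $K=\fl{n/N}$. Both assertions say that $\nu\leq j-2K$,
so suppose that $\nu>j-2K$.

If $K=0$ then $f=1+O(t^{j+1})$, and (\ref{vacuum}) gives $a_j=-P_0/j<0$.
But $a_j=b_j\geq0$ by (\ref{shadow}). This is the argument
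of~\cite{R1,RS}.

Now let $K\geq1$. Define a linear functional on power series by
$$
\Lambda(F)=[x^{j+2}]F-2\kappa\,[x^{j+1}]F+(\kappa^2-\lambda)\,[x^j]F.
$$
We shall prove that
\be
\Lambda(f/f_0)\leq0,\qquad
\Lambda(1/f_0)>0,\qquad
\Lambda(t^k/f_0)\geq0\quad(k>j-2K).
\label{three}
\ee
These inequalities are incompatible, because $f-1$ is a combination with
nonnegative coefficients of the powers $t^k$ with $k>j-2K$.

For the first inequality, recall that $j$ is even. By (\ref{bgrowth})
and (\ref{numbers}),
$$
\Lambda(f/f_0)=b_{j+2}+2\kappa b_{j+1}+(\kappa^2-\lambda)b_j
\leq\bigl((z(u^2)+\kappa)^2-\lambda\bigr)b_j\leq0.
$$

For the second, put $\Phi=(\varphi-\kappa t)^2$. This is a positive series
of the form $1+O(t^2)$. By (\ref{Vdown}), (\ref{Vup}) and (\ref{numbers}),
$$
P_2-2\kappa P_1+\kappa^2P_0=[t^{j+2}]\,V\Phi
\leq V_{j+2}+\frac{\Phi(s)}{s^2}\,V_j\leq\lambda P_0.
$$
Since $P_2\geq0$, $P_0>0$ and $\lambda>\kappa^2$, it follows that
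$$
\frac{P_2}{j+2}-\frac{2\kappa P_1}{j+1}
\leq\frac{P_2-2\kappa P_1}{j+1}
\leq\frac{(\lambda-\kappa^2)P_0}{j+1}
<\frac{(\lambda-\kappa^2)P_0}j.
$$
By (\ref{vacuum}) this says that $\Lambda(1/f_0)>0$.

For the third, (\ref{lagrange}) and (\ref{factor}) give
$\Lambda(t^k/f_0)=[t^{j+2-k}]H$, where
$$
H=G(t^2)\,\psi^e\Bigl(1-\frac{D\varphi}\varphi\Bigr)(\Phi-\lambda t^2).
$$
Write $F_1\succeq F_2$ if $F_1-F_2$ has no negative coefficient through
degree $2K+1$. We must show that $H\succeq0$.

Let $\epsilon=1/701$ for codes and $\epsilon=1/170000$ for lattices.
Then $r_l\leq\epsilon$ for $1\leq l\leq K$. For codes this follows from
$M\geq175K+1$, and for lattices from $r_l\leq l/n$.
The series $\Gamma=(1+t)G(t^2)$ has $i$th coefficient $g_{\fl{i/2}}$, so
\be
\Gamma\succeq t\,\Gamma,\qquad
\epsilon^{\fl{a/2}}\,\Gamma\succeq t^a\,\Gamma\quad(a\geq0).
\label{Gamma}
\ee

For codes we have $1-D\varphi/\varphi=(1-6t+t^2)/(1-t^2)$. Thus $H$ is the
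product of the positive series $(1+t)^{e-7}/(1-t^2)$ and
$\Gamma A\,(\Phi-715t^2)$, where
$$
A=(1+t)^6(1-6t+t^2)=1-20t^2-64t^3-90t^4-64t^5-20t^6+t^8.
$$
Since $258\epsilon<1$, (\ref{Gamma}) gives $\Gamma A\succeq0$.
Also $\varphi=1+6t+17t^2+32t^3+\cdots$, so $\Phi=1+34t^2+64t^3+\cdots$.
As $\Phi$ is positive, we may discard its later terms and consider only
\begin{align*}
A\,(1-681t^2+64t^3)={}&1-701t^2+13530t^4+42240t^5+57174t^6\\
&+37824t^7+9525t^8-1280t^9-681t^{10}+64t^{11}.
\end{align*}
By (\ref{Gamma}) we have $\Gamma\,(1-701t^2)\succeq0$ and
$\Gamma\,(9525t^8-1280t^9-681t^{10})\succeq0$. Hence $H\succeq0$.

For lattices, $H$ is the product of the positive series
$\psi^{e-24}/(1+t)$ and $\Gamma\,(1-w)(\Phi-\lambda t^2)$, where
$$
w=1-\varphi+D\varphi=\sum_{a\geq2}w_at^a=276t^2+4096t^3+\cdots
$$
is positive. From $\varphi(s)<83$ we get $w_a<83\,a\,6^a$, and so
$\sum_{a\geq4}w_a\epsilon^{\fl{a/2}}<10^{-3}$. Therefore
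$$
\lambda\epsilon+\sum_{a\geq2}w_a\epsilon^{\fl{a/2}}
<\frac{165000+276+4096}{170000}+10^{-3}<1.
$$
By (\ref{Gamma}) this gives
$\Gamma\,(1-w)\succeq\Gamma\,(1-w-\lambda t^2)\succeq0$.
Since $\Phi-1$ is positive, we conclude that
$$
\Gamma\,(1-w)(\Phi-\lambda t^2)\succeq\Gamma\,(1-w)(1-\lambda t^2)
\succeq\Gamma\,(1-w-\lambda t^2)\succeq0.
$$
So again $H\succeq0$, and (\ref{three}) is proved.~~QED

\vspace*{1ex}

Write $n=24m+r$ with $0\leq r<24$. Then $M=m+1$ if $r<12$, and $M=m+2$
otherwise. The Theorem thus gives $d\leq4m$ and $\mu\leq2m$ in the
following ranges:
$$
\begin{array}{c|cc}
 & r<12 & r\geq12\\ \hline
\mbox{codes} & n\geq4200 & n\geq8400\\
\mbox{lattices} & n\geq170000 & n\geq340000
\end{array}
$$
In these ranges there are no extremal codes or lattices, and the next
values $d=4m+2$ and $\mu=2m+1$ are excluded as well. The first column is
within $7\%$ of the limits $3928$ and $163264$ known in the doubly-even and
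even cases.

As $n\to\infty$, (\ref{main}) bounds $d/n$ by $.16571\ldots$ and $\mu/n$ by
$.0833215\ldots$. These are slightly weaker than the asymptotic constants
$.16562\ldots$ and $.0833210\ldots$ of~\cite{KL,R2}. The gain is that
(\ref{main}) has no unspecified error term.

\end{document}
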